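\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A sharp volume dichotomy]{A sharp volume dichotomy for complete manifolds with spectrally positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ and let $\rho$ be the lowest eigenvalue of its Ricci tensor. Assume that $\gamma\Delta+\rho\ge\lambda>0$ with $0<\gamma\le\frac{n-1}{n-2}$. We show that there are only two possibilities. Either the volume of the universal cover is at most that of the round sphere with Ricci curvature $\lambda$, or $\gamma>\frac4{n-1}$ and balls grow at least as fast as in the hyperbolic space with the same spectral bound. The volume bound, the growth rate and the range of $\gamma$ are optimal. This sharpens the finite volume theorem of Bonnefont and Ouhabaz and extends the volume comparison of Antonelli and Xu to non-compact manifolds. We also remove the quadratic decay assumption from the compactness theorems of Bonnefont and Ouhabaz and estimate the diameter under their average condition.
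\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}\label{sec1}

This paper is about the size of a complete manifold whose Ricci curvature is positive only in a spectral or an average sense. Such a manifold need not be compact and may have infinite volume. We shall see that it still obeys Bishop's inequality, unless its volume grows at a definite exponential rate.

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\ge2$, without boundary. We write $dx$ for its volume measure, $B(x,r)$ for its open balls, $\Delta=-\operatorname{div}\nabla$ for the non-negative Laplacian, and $\rho(x)=\rho^+(x)-\rho^-(x)$ for the lowest eigenvalue of the Ricci tensor at $x$. For $\gamma>0$ and an open set $\Omega\subset M$, we say that \emph{$\gamma\Delta+\rho\ge\lambda$ on $\Omega$} if
\begin{equation}\label{spec}
\int_M\big(\gamma|\nabla\varphi|^2+\rho\varphi^2\big)\,dx\ge\lambda\int_M\varphi^2\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
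\end{equation}

Our starting point is the work of Bonnefont and Ouhabaz \cite{BO}, who use the following hypotheses.

\smallskip
$(A1)$ For each $R>0$, some countable family of balls of radius $R$ covers $M$ with multiplicity at most $N_R<\infty$.

\smallskip
$(A2)$ For each $R>0$ there is $\kappa_R>0$ such that $\kappa_R\int_B|\varphi-\fint_B\varphi|^2\le\int_B|\nabla\varphi|^2$ for all balls $B$ of radius $R$ and all $\varphi\in H^1(B)$.

\smallskip
$(A3)$ For some $R,w_0>0$, one has $\delta:=\inf_{x\in M}\fint_{B(x,R)}\min(\rho^+,w_0)>0$.

\smallskip
$(A4)$ For some $\alpha\in[0,1)$, one has $\int\rho^-\varphi^2\le\alpha\int(|\nabla\varphi|^2+\rho^+\varphi^2)$ for all $\varphi\in C_c^\infty(M)$.

\smallskip
\noindent By \cite[Theorem 4.1]{BO}, the first three imply
\begin{equation}\label{lamR}
\Delta+\rho^+\ge\lambda_R:=\frac{\kappa_R\,\delta}{N_R(\kappa_R+2w_0)}\quad\text{on }M,
\end{equation}
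and $(A4)$ then gives $\Delta+\rho\ge(1-\alpha)\lambda_R$. Theorem 1.2 of \cite{BO} states that a manifold with $(A1)$--$(A4)$ and sub-exponential volume growth has finite volume. It gives no bound on that volume.

Our main result provides the optimal bound and the optimal growth condition, and it uses only the spectral inequality. Set
\[
\gamma_0=\frac4{n-1},\qquad V_n(\lambda)=\Big(\frac{n-1}\lambda\Big)^{n/2}\vol(\Sp^n).
\]

\begin{thm}\label{main}
Let $n\ge3$, $0<\gamma\le\frac{n-1}{n-2}$ and $\lambda>0$. If $\gamma\Delta+\rho\ge\lambda$ on $M$, then exactly one of the following holds.
\begin{itemize}
\item[(i)] The group $\pi_1(M)$ is finite and
\begin{equation}\label{bishop}
|\pi_1(M)|\,\vol(M)\le V_n(\lambda),
\end{equation}
with equality if and only if $M$ has constant sectional curvature $\frac\lambda{n-1}$.
\item[(ii)] We have $\gamma>\gamma_0$, and for each $o\in M$ there is $c>0$ such that
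\begin{equation}\label{growth}
\vol(B(o,r))\ge c\,e^{\mu r}\quad\text{for all }r\ge1,\qquad\text{where }\mu=2\sqrt{\frac\lambda{\gamma-\gamma_0}}.
\end{equation}
\end{itemize}
If $\gamma\Delta+\rho\ge\lambda$ holds only outside a compact set, then either $\vol(M)<\infty$ or {\rm(ii)} holds.
\end{thm}

The theorem assumes no pointwise bound on the curvature. Its three constants are optimal, as we check in Section \ref{sec6}. Hyperbolic space has exactly the growth rate $\mu$. For $n\ge4$ and $\gamma\ge\gamma_0$, there are \emph{non-compact} manifolds that come arbitrarily close to equality in \eqref{bishop}. For $\gamma>\frac{n-1}{n-2}$, linear volume growth is possible. The case $\gamma=1$ yields the following form of \cite[Theorem 1.2]{BO}.

\begin{cor}\label{corvol}
Assume $(A1)$--$(A4)$ and put $\lambda=(1-\alpha)\lambda_R$. If $n\ge6$, assume also that for some $o\in M$
\[
\liminf_{r\to\infty}\ \exp\Big(-2r\sqrt{\tfrac{n-1}{n-5}\,\lambda}\,\Big)\vol(B(o,r))=0.
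\]
Then $\pi_1(M)$ is finite and $|\pi_1(M)|\vol(M)\le V_n(\lambda)$. No growth condition is needed when $n\le5$.
\end{cor}

We now compare Theorem \ref{main} with earlier work. For $\gamma<\gamma_0$, Shen and Ye \cite{SY} bounded the diameter, so $M$ is compact. For $n\ge4$ and $\gamma\ge\gamma_0$ there are non-compact examples, some of finite volume; see Xu \cite{Xu}. On compact manifolds, Carron and Rose \cite{CR} proved that $\pi_1(M)$ is finite when $\gamma\le\frac1{n-2}$, and Antonelli and Xu \cite[Theorem 1]{AX} proved all of (i) for $\gamma\le\frac{n-1}{n-2}$. The results of \cite{AX} also cover complete manifolds if $n=3$, if $\gamma<\gamma_0$, or if $\gamma\Delta+\rho-\lambda$ has a supersolution $u$ lying between two positive constants. In all these cases $M$ turns out to be compact. Recently Hong and Wang \cite{HW} gave a proof of the theorem of Antonelli and Xu by geodesics, together with local volume estimates that involve $u$. For manifolds of infinite volume and $\gamma=1$, the argument of \cite{BO}, which rests on Brooks' theorem \cite{Brooks}, gives $\limsup\frac1r\log\vol(B(o,r))\ge2\sqrt\lambda$. Alternative (ii) also resembles the growth estimate of Li and Wang \cite{LW} for manifolds on which $\Delta$ itself has positive spectrum.

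The new content of Theorem \ref{main} is therefore the non-compact case, in the whole range $\gamma_0\le\gamma\le\frac{n-1}{n-2}$, $n\ge4$, in which it occurs. To our knowledge, neither \eqref{bishop} nor the finiteness of $\pi_1(M)$ was known there for general manifolds of finite volume. The sharp rate \eqref{growth} and the unconditional validity of (i) at $\gamma=\gamma_0$ also appear to be new.

Here is the idea of the proof. As in \cite{SY,CMMR,HW}, we take a positive supersolution $u$ and follow the geodesics of $u^{2\gamma}g$. When $\inf u>0$, the comparison argument of \cite{HW} gives (i). The difficulty is that $\inf u$ may vanish and $u^{2\gamma}g$ may be incomplete. We show that if $\inf u=0$, then a definite amount of volume, located in a fixed compact set, can be moved along minimizing geodesics that are arbitrarily long for a suitable parameter. This length forces a weighted mean curvature to be positive, and positivity turns the Riccati inequality into a \emph{lower} bound for the Jacobian. Integrating that bound gives (ii).

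We turn to compactness. In \cite[Theorems 1.2 and 1.3]{BO} it is deduced from finite volume under the additional assumption $\rho\ge-\frac n{n-1}d(o,\cdot)^{-2}$ near infinity. A constant negative lower bound is in fact enough.

\begin{thm}\label{compact}
Let $\gamma\ge\gamma_0$, $\lambda>0$ and $k\ge0$ satisfy
\[
\eta:=\gamma_0\lambda-(\gamma-\gamma_0)k>0.
\]
If $\gamma\Delta+\rho\ge\lambda$ and $\rho\ge-k$ outside a compact set, then $M$ is compact. If both inequalities hold on $M$, then $\diam(M)\le4\pi\sqrt{\gamma(\lambda+k)}/\eta$.
\end{thm}

\begin{cor}\label{cordiam}
Assume $(A1)$--$(A3)$ and let $0\le k<\min(1,\gamma_0)\lambda_R$. If $\rho\ge-k$ outside a compact set, then $M$ is compact. If $\rho\ge-k$ on $M$, then
\[
\diam(M)\le\frac{4\pi\sqrt{\lambda_R}}{\min(1,\gamma_0)\lambda_R-k}.
\]
In particular:
\begin{itemize}
\item if $(A3)$ holds and $\rho^-$ tends to $0$ at infinity, then $M$ is compact;
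\item if $(A3)$ holds and $\Ric\ge0$, then $\diam(M)\le C(n)\sqrt{(1+w_0R^2)/\delta}$.
\end{itemize}
\end{cor}

Compactness and diameter bounds are known under $L^p$ and Kato conditions on the curvature \cite{Aubry,CR,Rose}, but a diameter bound under $(A3)$ was left open in \cite{BO}. Theorem \ref{compact} is much easier than Theorem \ref{main}: it follows from the estimate of Shen and Ye by taking a convex combination of the two hypotheses. Its condition $\eta>0$ is nevertheless optimal. Our optimality statements all refer to the hypothesis \eqref{spec}; we do not claim that the constant $\lambda_R$ in \eqref{lamR} is sharp.

\section{Setting and preliminary tools}\label{sec2}

The material of this section is known. We include the computations in the form needed later.

\medskip
\noindent\underline{\it The conformal factor}. Suppose that $\gamma\Delta+\rho\ge\lambda$ on $\Omega$. Then there is $u>0$ on $\Omega$ with $\gamma\Delta u+\rho u\ge\lambda u$. If $\Omega=M$ is compact, take the first eigenfunction. Otherwise each component of $\Omega$ carries a positive solution of $\gamma\Delta u+\rho u=\lambda u$; see \cite{FS} or \cite[Lemma 3.10]{PRS}. Since $\rho$ is locally Lipschitz, $u\in C^2(\Omega)$. The function $f=\gamma\log u$ satisfies
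\begin{equation}\label{super}
\mathcal L(f):=\rho+\Delta f-\frac1\gamma|\nabla f|^2\ge\lambda.
\end{equation}
Conversely, for any $f\in C^2(\Omega)$ and $\varphi\in C_c^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{barta}
\int\big(\gamma|\nabla\varphi|^2+\rho\varphi^2\big)\,dx\ge\int\mathcal L(f)\,\varphi^2\,dx.
\end{equation}

If $\Omega$ is the complement of a non-empty compact set, we multiply $f$ by a smooth function that vanishes near this set and equals $1$ outside a larger compact set. So in both parts of Theorem \ref{main} we have a function $f\in C^2(M)$ and a compact set $K$ such that \eqref{super} holds on $M\setminus K$, with $K=\emptyset$ in the first part. We put
\[
\tg=e^{2f}g
\]
and write $\td$ and $\tilde B(x,r)$ for the distance and the open balls of $\tg$. Volumes are always those of $g$. The metric $\tg$ is of class $C^2$. Its curvature is thus continuous and its exponential maps are $C^1$, with differentials given by Jacobi fields. This suffices for the standard facts used next.

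\medskip
\noindent\underline{\it Polar coordinates}. We call $(S,U)$ a \emph{polar pair} in each of the following cases:
\begin{itemize}
\item $\tg$ is complete, $S$ is a point and $U=M$;
\item $\tg$ is complete, $U$ is the complement of a smooth compact domain and $S=\partial U\neq\emptyset$;
\item $U$ is a smooth relatively compact domain and $S=\partial U\ne\emptyset$.
\end{itemize}
In each case every point of $U$ is joined to $S$ by a $\tg$-shortest geodesic. Let $\Sigma$ be the set of $\tg$-unit normals to $S$ pointing into $U$, with its natural measure $d\theta$. For $\theta\in\Sigma$, let $c_\theta$ be the $\tg$-geodesic with initial direction $\theta$, \emph{parametrized by $g$-arclength $s$}. Its $\tg$-arclength $t$ satisfies $dt=e^fds$. Let $\ell(\theta)\in(0,\infty]$ be the value of $s$ at which $c_\theta$ stops realizing the $\tg$-distance to $S$.

The map $(s,\theta)\mapsto c_\theta(s)$ is injective on $\{0<s<\ell(\theta)\}$ and covers $U$ up to a null set. In these coordinates the measure of $\tg$ is $\tilde J\,dt\,d\theta$ with $\tilde J>0$. Hence
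\begin{equation}\label{polar}
dx=J(s,\theta)\,ds\,d\theta,\qquad J=e^{-(n-1)f}\tilde J.
\end{equation}

\medskip
\noindent\underline{\it The Riccati inequality}. Along $c_\theta$, a prime denotes $d/ds$. We set
\[
H=J'/J,\qquad X=H+f',
\]
and we use the constants
\[
\sigma=\frac{n-3}{n-1},\qquad b=1-\frac\gamma2,\qquad A=\frac{\gamma-\gamma_0}4,\qquad\beta=\frac1\gamma-\frac{n-2}{n-1}=\frac{b^2}\gamma-A.
\]
The next lemma is contained in \cite[Proposition 2.1]{HW}. The same quadratic form appears in the second variation computed in \cite{AX}.

\begin{lem}\label{riccati}
For $0<s<\ell(\theta)$, wherever \eqref{super} holds, we have
\begin{equation}\label{ric}
X'+Q+\lambda\le0,
\end{equation}
where $Q=\frac{H^2}{n-1}+Hf'+\frac{f'^2}\gamma$. Moreover,
\begin{align}
Q&=\frac{X^2}{n-1}+\sigma Xf'+\beta f'^2,\label{Q1}\\
Q&=\frac1\gamma(X-bH)^2-AH^2.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
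The Ricci tensor of $\tg$ is
\[
\widetilde\Ric=\Ric-(n-2)(\Hess f-df\otimes df)+\big(\Delta f-(n-2)|\nabla f|^2\big)g.
\]
The geodesic equation for $c=c_\theta$ reads $\nabla_{c'}c'=\nabla f-f'c'$, so $f''=\Hess f(c',c')+|\nabla f|^2-f'^2$. By \eqref{super},
\[
\widetilde\Ric(c',c')=\Ric(c',c')+\Delta f-(n-2)f''\ge\lambda+\frac{f'^2}\gamma-(n-2)f''.
\]
Let $P=\tilde J'/\tilde J=H+(n-1)f'$. The usual Riccati inequality for $\partial_t\log\tilde J=e^{-f}P$, multiplied by $e^{2f}$, is
\[
P'-f'P+\frac{P^2}{n-1}+\widetilde\Ric(c',c')\le0.
\]
Since $P-(n-2)f'=X$ and $\frac{P^2}{n-1}-f'P=\frac{H^2}{n-1}+Hf'$, we obtain \eqref{ric}. Substituting $H=X-f'$ gives \eqref{Q1}. Completing the square in $f'$ gives \eqref{Q2}, because $X-bH=f'+\frac\gamma2H$.
\end{proof}

\noindent\underline{\it A second parameter}. Let $n\ge3$ and $\gamma\le\frac{n-1}{n-2}$, so that $\sigma\ge0$ and $\beta\ge0$. As in \cite{HW}, define along a geodesic
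\[
\tau(s)=\int_0^se^{-\sigma f}\,ds,\qquad y=(e^fJ)^{\frac1{n-1}},\qquad h=\frac{y_\tau}y=\frac{e^{\sigma f}X}{n-1}.
\]
The parameter $\tau$ is an instance of the reparametrized distance of Wylie and Yeroshkin \cite{WY}. By \eqref{ric} and \eqref{Q1}, $X'+\sigma f'X+\frac{X^2}{n-1}\le-\lambda$. Therefore, off $K$,
\begin{equation}\label{concave}
y_{\tau\tau}\le-\frac\lambda{n-1}e^{2\sigma f}y,\qquad h'\le-\frac\lambda{n-1}e^{\sigma f}.
\end{equation}
In particular $y$ is a concave function of $\tau$. Formula \eqref{polar} becomes
\begin{equation}\label{polar2}
e^{\frac{2f}{n-1}}\,dx=y^{n-1}\,d\tau\,d\theta.
\end{equation}
If $S=\{x\}$, then $\tilde J\sim t^{n-1}$ as $t\to0$. Since $y=e^{-\frac{n-2}{n-1}f}\tilde J^{\frac1{n-1}}$ and $dt=e^{2\frac{n-2}{n-1}f}d\tau$, we get
\begin{equation}\label{initial}
y\sim e^{\frac{n-2}{n-1}f(x)}\,\tau\qquad\text{as }\tau\to0.
\end{equation}

\section{Volume bounds and long geodesics}\label{sec3}

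In this section and the next, $n\ge3$, $0<\gamma\le\frac{n-1}{n-2}$, $\lambda>0$, and $f\in C^2(M)$ satisfies \eqref{super} off a compact set $K$. We begin with the case where $f$ is bounded below. For $K=\emptyset$ the argument is that of \cite[Theorem 1.1]{HW}.

\begin{prop}\label{below}
If $\inf f>-\infty$, then $\vol(M)<\infty$. If in addition $K=\emptyset$, then
\[
\int_Me^{\frac2{n-1}(f-\inf f)}\,dx\le V_n(\lambda).
\]
\end{prop}

\begin{proof}
Adding a constant to $f$, we assume $\inf f=0$. Then $\tg\ge g$ is complete. With $\omega^2=\frac\lambda{n-1}$, \eqref{concave} gives $y_{\tau\tau}+\omega^2y\le0$ off $K$. Since $y>0$, Sturm comparison shows that $\tau\le\pi/\omega$ on $(0,\ell(\theta))$ whenever this part of $c_\theta$ avoids $K$.

Suppose that $K=\emptyset$ and take $S=\{x\}$. By \eqref{initial} and Sturm comparison, $y\le e^{\frac{n-2}{n-1}f(x)}\omega^{-1}\sin(\omega\tau)$. By \eqref{polar2},
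\[
\int_Me^{\frac{2f}{n-1}}\le e^{(n-2)f(x)}\vol(\Sp^{n-1})\int_0^{\pi/\omega}\Big(\frac{\sin\omega\tau}\omega\Big)^{n-1}d\tau=e^{(n-2)f(x)}V_n(\lambda).
\]
It remains to take the infimum over $x$.

For general $K$ we may assume that $M$ is not compact. Let $U$ be the complement of a smooth compact domain containing $K$ in its interior, and let $S=\partial U$. The values of $y$ and $y_\tau$ at $\tau=0$ are bounded uniformly in $\theta$, so concavity gives $y\le C(1+\pi/\omega)$. By \eqref{polar2}, $\vol(U)\le\int_Ue^{\frac{2f}{n-1}}<\infty$.
\end{proof}

When $f$ is not bounded below, we produce many geodesics that are long for the parameter $\tau$. It is essential that $D$ and $v$ in the next lemma do not depend on $T$.

\begin{lem}\label{long}
Suppose that $\inf f=-\infty$. Then there are a compact set $D\subset M$ and $v>0$ with the following property. For every $T>0$ there are a polar pair $(S,U)$ and a measurable set $E\subset D$ with $\vol(E)\ge v$, such that each $z\in E$ is of the form $z=c_\theta(a)$ with
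\begin{equation}\label{good}
0<a<\ell(\theta),\qquad c_\theta([0,a])\cap K=\emptyset,\qquad\int_0^ae^{-\sigma f(c_\theta(s))}\,ds\ge T.
\end{equation}
\end{lem}

\begin{proof}
The manifold is not compact, and we may assume $K\ne\emptyset$.

\emph{Case 1: $\tg$ is complete.} The set $D=\{\td(\cdot,K)\le2\}$ is compact. Define $v$ by
\[
2v=\inf\big\{\vol(\tilde B(x',1)):\ \td(x',K)=1\big\}.
\]
The centres range over a non-empty compact set, so $0<v<\infty$.

Let $x\notin D$ and take $S=\{x\}$. Let $x'$ be the point with $\td(x',K)=1$ on a $\tg$-shortest geodesic from $x$ to $K$. Then $\tilde B(x',1)\subset D$, and each $z\in\tilde B(x',1)$ satisfies
\[
\td(x,z)<\td(x,x')+1=\td(x,K).
\]
So almost every $z\in\tilde B(x',1)$ satisfies the first two conditions of \eqref{good}.

Let $F$ be the set of points of $M$ that satisfy the first two conditions but not the third. Until $c_\theta$ meets $K$, concavity and \eqref{initial} give $y\le e^{\frac{n-2}{n-1}f(x)}\tau$. Hence, by \eqref{polar2},
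\[
\Big(\min_De^{\frac{2f}{n-1}}\Big)\vol(F\cap D)\le\int_Fe^{\frac{2f}{n-1}}\le\vol(\Sp^{n-1})\,\frac{T^n}n\,e^{(n-2)f(x)}.
\]
Since $n\ge3$ and $f$ is not bounded below on $M\setminus D$, we can choose $x$ so that $\vol(F\cap D)\le v$. We take $E=\tilde B(x',1)\setminus F$, with a null set removed.

\emph{Case 2: $\tg$ is not complete.} Then some curve of finite $\tg$-length leaves every compact set. Let $K'$ be a compact neighbourhood of $K$ and put $d_0=\td(K,M\setminus K')>0$. Pick a point $z_0\notin K'$ on the curve such that the remaining $\tg$-length is less than $d_0/2$. Let $D$ be a compact neighbourhood of $z_0$ contained in $\tilde B(z_0,d_0/2)\setminus K'$, and let $v=\vol(D)$.

Since $g$ is complete, there is a smooth relatively compact domain $U$ containing all points at $g$-distance at most $T+d_0$ from $D$. Take $S=\partial U$. The curve issuing from $z_0$ crosses $S$, so $\td(z,S)<d_0\le\td(z,K)$ for all $z\in D$. Almost every $z\in D$ is of the form $c_\theta(a)$ with $0<a<\ell(\theta)$; let $E$ be the set of these points. For $z\in E$, the arc $c_\theta([0,a])$ has $\tg$-length less than $d_0$, so it avoids $K$. Its $g$-length is $a\ge T+d_0$. Finally, $e^{-\sigma f}\ge1-e^f$ because $\sigma\ge0$. Thus
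\[
\int_0^ae^{-\sigma f}\,ds\ge a-\int_0^ae^f\,ds\ge T.\qedhere
\]
\end{proof}

\section{Exponential growth and the volume dichotomy}\label{sec4}

We now run the geodesics of Lemma \ref{long} backwards, starting from $E$, and bound from below the volume that they sweep out.

\begin{prop}\label{unbounded}
If $\inf f=-\infty$, then $\gamma>\gamma_0$ and \eqref{growth} holds.
\end{prop}

\begin{proof}
Let $D$ and $v$ be given by Lemma \ref{long}. For $r>0$, let $D_r$ be the compact set of points at $g$-distance at most $r$ from $D$, and put $m_r=\max_{D_r}|f|$. Fix $r\ge2$ and apply the lemma with some
\begin{equation}\label{T}
T>\Big(r+1+\frac{n-1}\lambda\Big)e^{\sigma m_{r+1}}.
\end{equation}
For $z=c_\theta(a)\in E$ and $0\le s<a$, define
\[
\Phi_s(z)=c_\theta(a-s),\qquad J_z(s)=\frac{J(a-s,\theta)}{J(a,\theta)}.
\]
In Steps 1--3 we fix $z$ and form $H,X,\tau,y,h$ from the functions $J_z(s)$ and $f(\Phi_s(z))$. Reversing the direction changes the signs of $H$, $f'$ and $X$, and leaves $X'$ and $Q$ unchanged. Multiplying $J$ by a constant changes none of them. Hence \eqref{ric} and \eqref{concave} hold on $[0,a)$. By \eqref{good}, $\tau(a)\ge T$.

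\smallskip
\emph{Step 1: $X>0$ on $[0,r]$.} For $s\le\min(a,r+1)$ we have $\tau(s)\le(r+1)e^{\sigma m_{r+1}}$. By \eqref{T}, it follows that $a>r+1$ and
\[
L:=\tau(a)-\tau(r+1)>\frac{n-1}\lambda\,e^{\sigma m_{r+1}}.
\]
Beyond $s=r+1$, the function $y$ stays positive and concave on a $\tau$-interval of length $L$. Therefore $h(r+1)\ge-1/L$. The second inequality in \eqref{concave} gives, for $0\le s\le r$,
\[
h(s)\ge h(r)\ge h(r+1)+\frac\lambda{n-1}e^{-\sigma m_{r+1}}>0.
\]
As $X$ and $h$ have the same sign, the claim follows.

\smallskip
\emph{Step 2: bounds at $s=1$.} Since $y$ is positive and concave for $0\le\tau\le\tau(1)$, we have $h(1)\le1/\tau(1)\le e^{\sigma m_1}$. By Step 1, $e^fJ_z$ increases on $[0,1]$, and $J_z(0)=1$. Hence
\begin{equation}\label{start}
X(1)\le(n-1)e^{2\sigma m_1},\qquad J_z(1)\ge e^{-2m_1}.
\end{equation}
These bounds depend neither on $r$ nor on $z$.

If $\gamma\le\gamma_0$, then $A\le0$ and $Q\ge0$ by \eqref{Q2}. Thus $X'\le-\lambda$, and Step 1 gives $\lambda(r-1)\le X(1)$. For large $r$ this contradicts \eqref{start}. So $\gamma>\gamma_0$. This forces $n\ge4$ and $\gamma\le\frac32$, whence $A>0$ and $b>0$.

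\smallskip
\emph{Step 3: a lower bound for $J_z$.} Put $p=2A/b>0$. The inequality $\beta\ge0$ means that $1/\gamma\ge A/b^2$. By \eqref{Q2},
\[
Q\ge\frac A{b^2}(X-bH)^2-AH^2=\frac A{b^2}X^2-pXH.
\]
The function $W=XJ_z^{-p}$ is positive on $[0,r]$, and \eqref{ric} gives
\begin{equation}\label{W}
W'=(X'-pXH)J_z^{-p}\le-\Big(\lambda+\frac A{b^2}X^2\Big)J_z^{-p}.
\end{equation}
We use this twice. First, $\mu=\sqrt{\lambda/A}$, so $\lambda+\frac A{b^2}X^2\ge\frac{2\sqrt{\lambda A}}bX=p\mu X$. Thus $W'\le-p\mu W$. Second, \eqref{W} implies $\lambda J_z^{-p}\le-W'$. Since $W(r)>0$, we conclude that
\[
\lambda\int_{r-1}^rJ_z^{-p}\,ds\le W(r-1)\le W(1)\,e^{-p\mu(r-2)}.
\]
By \eqref{start}, $W(1)$ is bounded independently of $r$ and $z$. Jensen's inequality now gives
\begin{equation}\label{Jlow}
\int_{r-1}^rJ_z\,ds\ge\Big(\int_{r-1}^rJ_z^{-p}\,ds\Big)^{-1/p}\ge c_1e^{\mu r},
\end{equation}
with $c_1>0$ independent of $r$ and $z$.

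\smallskip
\emph{Step 4: integration over $E$.} Fix $s\in[r-1,r]$. In polar coordinates, $\Phi_s:E\to D_r$ is the translation $(a,\theta)\mapsto(a-s,\theta)$. It is therefore injective, and by \eqref{polar},
\[
\vol(D_r)\ge\vol(\Phi_s(E))=\int_EJ_z(s)\,dz.
\]
Integrating over $s\in[r-1,r]$ and using \eqref{Jlow}, we get $\vol(D_r)\ge c_1v\,e^{\mu r}$ for every $r\ge2$. Given $o\in M$, choose $r_0$ with $D\subset B(o,r_0)$. Then $D_r\subset B(o,r+r_0)$, and \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two alternatives exclude each other. Take $f$ and $K$ as in Section \ref{sec2}. If $\inf f=-\infty$, then (ii) holds by Proposition \ref{unbounded}. Otherwise $M$ has finite volume by Proposition \ref{below}. This proves the last assertion.

Suppose now that $K=\emptyset$ and $\inf f>-\infty$. The universal cover $\widehat M$ is complete, and the lift $\hat f$ of $f$ satisfies \eqref{super} and has the same infimum. Proposition \ref{below}, applied to $\widehat M$, gives
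\[
|\pi_1(M)|\vol(M)=\vol(\widehat M)\le\int_{\widehat M}e^{\frac2{n-1}(\hat f-\inf f)}\,dx\le V_n(\lambda).
\]
If $\vol(\widehat M)=V_n(\lambda)$, then $f$ is constant and \eqref{super} becomes $\Ric\ge\lambda g$. By the equality case of Bishop's theorem, $\widehat M$ is the sphere of curvature $\frac\lambda{n-1}$. The converse is clear.
\end{proof}

\section{Compactness and diameter estimates}\label{sec5}

The following estimate is due to Shen and Ye \cite{SY}; for this local form see also Jin \cite[Proposition 2.1]{Jin}. Lemma \ref{riccati} gives a short proof, valid for all $n\ge2$.

\begin{lem}\label{shenye}
Let $0<\gamma<\gamma_0$ and suppose that $\gamma\Delta+\rho\ge\lambda>0$ on $\Omega$. If $\overline{B(x,r)}\subset\Omega$ and $\overline{B(x,r)}\ne M$, then
\[
r\le\frac{2\pi}{\sqrt{(\gamma_0-\gamma)\lambda}}.
\]
\end{lem}

\begin{proof}
Choose a smooth domain $U\supset\overline{B(x,r)}$, relatively compact in $\Omega$, with $S=\partial U\ne\emptyset$. Choose $f\in C^2(M)$ satisfying \eqref{super} near $\overline U$. Here $A<0$. Writing $X=(X-bH)+bH$, we get from \eqref{Q2} and the Cauchy--Schwarz inequality that $X^2\le mQ$, where
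\[
m=\gamma+\frac{b^2}{|A|}=\frac{4-\gamma(4-\gamma_0)}{\gamma_0-\gamma}\le\frac4{\gamma_0-\gamma}.
\]
So $X'\le-\lambda-X^2/m$, and the derivative of $\arctan(X/\sqrt{m\lambda})$ is at most $-\sqrt{\lambda/m}$. Hence $\ell(\theta)\le\pi\sqrt{m/\lambda}$ for all $\theta$. Almost every point of $U$, and so every point, lies within $g$-distance $\pi\sqrt{m/\lambda}$ of $S$. Apply this to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Suppose that both inequalities hold on $\Omega$, and put
\[
\gamma'=\gamma_0-\frac\eta{2(\lambda+k)}.
\]
Since $0<\eta=\gamma_0(\lambda+k)-\gamma k\le\gamma_0(\lambda+k)$, we have $0<\gamma'<\gamma_0\le\gamma$. In the sense of \eqref{spec}, on $\Omega$,
\[
\gamma'\Delta+\rho=\frac{\gamma'}\gamma(\gamma\Delta+\rho)+\Big(1-\frac{\gamma'}\gamma\Big)\rho\ \ge\ \frac{\gamma'}\gamma(\lambda+k)-k=\frac\eta{2\gamma}.
\]
By Lemma \ref{shenye}, a closed ball contained in $\Omega$ and different from $M$ has radius at most $4\pi\sqrt{\gamma(\lambda+k)}/\eta$. If $M$ were not compact, the complement of a compact set would contain arbitrarily large balls. So $M$ is compact. Taking $\Omega=M$ gives the diameter bound.
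\end{proof}

\begin{proof}[Proof of Corollary \ref{corvol}]
By \eqref{lamR} and $(A4)$, $\Delta+\rho\ge\lambda$ on $M$. For $n\ge3$ we apply Theorem \ref{main} with $\gamma=1$. Alternative (ii) requires $n\ge6$, and then $\mu=2\sqrt{\frac{n-1}{n-5}\lambda}$, so the growth assumption excludes it. For $n=2$, Lemma \ref{shenye} shows that $M$ is compact. Testing with $\varphi=1$ and using Gauss--Bonnet gives $\lambda\vol(M)\le2\pi\chi(M)$. Thus $M$ is a sphere or a projective plane, and $|\pi_1(M)|\vol(M)\le4\pi/\lambda=V_2(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordiam}]
Let $\gamma_1=\min(1,\gamma_0)$. By \eqref{lamR}, $\gamma_0\Delta+\rho^+\ge\gamma_1\lambda_R$ on $M$. On an open set where $\rho\ge-k$ we have $\rho\ge\rho^+-k$, and hence $\gamma_0\Delta+\rho\ge\gamma_1\lambda_R-k$. Theorem \ref{compact} with $\gamma=\gamma_0$ and $\lambda=\gamma_1\lambda_R-k$ gives compactness. It also gives the diameter bound, because $\gamma_1\le\gamma_0$.

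If $\rho^-$ tends to $0$ at infinity, then $\Ric$ is bounded below. So $(A1)$ and $(A2)$ hold, by the Bishop--Gromov theorem and Buser's inequality \cite{Buser}. Thus $\lambda_R>0$, and we may take $k=\gamma_1\lambda_R/2$. If $\Ric\ge0$, the same results allow $N_R=C(n)$ and $\kappa_R=c(n)R^{-2}$, and we take $k=0$.
\end{proof}

\section{Examples: optimality of the constants}\label{sec6}

Consider a metric $g=dr^2+\phi(r)^2g_{\Sp^{n-1}}$ and put $\psi=\phi'/\phi$, primes now denoting $d/dr$. The radial Ricci curvature is $-(n-1)(\psi'+\psi^2)$, and the tangential one exceeds it by $(n-2)(\psi'+\phi^{-2})$. Therefore, if
\begin{equation}\label{radial}
\psi'\ge-\phi^{-2},
\end{equation}
then $\rho$ is the radial eigenvalue, and for $f=f(r)$,
\begin{equation}\label{Lrad}
\mathcal L(f)=-(n-1)(\psi'+\psi^2)-f''-(n-1)\psi f'-\frac{f'^2}\gamma.
\end{equation}

\medskip
\noindent\underline{\it The rate $\mu$ and the condition $\eta>0$}. Let $\gamma>\gamma_0$. On hyperbolic space, $\rho=-(n-1)$ and the spectrum of $\Delta$ starts at $(n-1)^2/4$. So \eqref{spec} holds with $\lambda=\frac{(n-1)^2}4(\gamma-\gamma_0)$. This gives $\mu=n-1$, and $\vol(B(o,r))$ is comparable to $e^{\mu r}$ for $r\ge1$. With $k=n-1$ we have $\eta=0$, so Theorem \ref{compact} fails for $\eta=0$.

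Its first assertion fails for $\eta=0$ even when the volume is finite. Indeed, on an end with $\phi=e^{-r}$, $r>0$, we have $\rho=-(n-1)$, and \eqref{Lrad} with $f'=\frac\gamma2(n-1)$ gives $\mathcal L(f)=\lambda$ for the same $\lambda$.

\medskip
\noindent\underline{\it The range of $\gamma$}. Let $n\ge3$ and $\gamma>\frac{n-1}{n-2}$, so that $\beta<0$. It is known that $\Sp^1\times\Sp^{n-1}$ then carries a metric with $\gamma\Delta+\rho\ge\lambda>0$; see \cite{AX}. To check this, take $\phi>0$ periodic and non-constant, and multiply it by a small constant so that \eqref{radial} holds. For $f=-(n-1)\log\phi$, formula \eqref{Lrad} gives $\mathcal L(f)=-\beta(n-1)^2\psi^2$, which is non-negative and not identically zero. By \eqref{barta}, the first eigenvalue $\lambda$ of $\gamma\Delta+\rho$ is positive. Lifting the first eigenfunction and using \eqref{barta} again, we get $\gamma\Delta+\rho\ge\lambda$ on $\R\times\Sp^{n-1}$. This manifold has linear volume growth, so both alternatives of Theorem \ref{main} fail.

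\medskip
\noindent\underline{\it The volume bound for non-compact manifolds}. Non-compact examples with $\gamma=\gamma_0$ were found by Xu \cite{Xu}. We show that a cusp can be attached to the round sphere with an arbitrarily small loss in the spectral bound.

\begin{prop}\label{cusp}
Let $n\ge4$. For small $\varepsilon>0$ there is a complete metric of finite volume on $\R^n$ which contains an isometric copy of the unit sphere minus a ball of radius $\varepsilon$, and for which
\[
\gamma_0\Delta+\rho\ge n-1-C\varepsilon^{1/4},
\]
with $C$ independent of $\varepsilon$. Hence, for $\gamma_0\le\gamma\le\frac{n-1}{n-2}$, the constant in \eqref{bishop} cannot be lowered for non-compact manifolds.
\end{prop}

\begin{proof}
Choose a bounded smooth function $G$ on $(0,\infty)$ with $G(t)=t^{-2}$ for $t\ge\frac12\sin\varepsilon$ and $(\sin\varepsilon)^{-2}\le G(t)\le t^{-2}$ for $t\le\sin\varepsilon$. Put $\phi(r)=\sin r$ on $[\varepsilon,\pi]$. Near $r=\varepsilon$ the sine solves $(\log\phi)''=-G(\phi)$, and we extend $\phi$ to $(-\infty,\varepsilon]$ by this equation. The solution is global because $G$ is bounded. On $(-\infty,\varepsilon]$ we have $\psi\ge\cot\varepsilon$, so $\phi\le\sin\varepsilon$ and $\phi$ decays at least exponentially at $-\infty$. We obtain a smooth complete metric of finite volume on $\R^n$, with origin at $r=\pi$, and \eqref{radial} holds everywhere.

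Take $\gamma=\gamma_0$ and $f'=-2\zeta\psi$, where $\zeta$ is a smooth function with $0\le\zeta\le1$, equal to $1$ for $r\le\varepsilon$ and to $0$ for $r\ge1$. By \eqref{Lrad},
\[
\mathcal L(f)=-(n-1)(\psi'+\psi^2)+2\zeta'\psi+2\zeta\psi'+(n-1)(2\zeta-\zeta^2)\psi^2.
\]
For $r\le\varepsilon$ this equals $(n-3)G(\phi)$, which is at least $n-1$ when $\varepsilon$ is small. For $r\ge\varepsilon$ we have $\psi=\cot r$ and $\psi'=-1-\psi^2$. Using $\zeta^2\le\zeta$ and $n\ge4$, we get
\begin{equation}\label{last}
\mathcal L(f)\ge n-1+\zeta(\psi^2-2)+2\zeta'\psi.
\end{equation}

Define $r_1\in(0,1)$ by $\cot r_1=2$. Fix smooth functions $\chi_1,\chi_2:\R\to[0,1]$ such that $\chi_1=1$ on $(-\infty,r_1]$, $\chi_1=0$ on $[1,\infty)$, $\chi_2=0$ on $(-\infty,1]$ and $\chi_2=1$ on $[2,\infty)$. For $\varepsilon\le r<\pi$, set
\[
\zeta(r)=\chi_1(r)\exp\Big(-\frac14\int_\varepsilon^r\chi_2(t/\varepsilon)\cot t\,dt\Big).
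\]
On $[\varepsilon,r_1]$ we have $\zeta'\ge-\zeta\psi/4$ and $\psi\ge2$, so \eqref{last} gives $\mathcal L(f)\ge n-1$. On $[r_1,1]$, both $\zeta$ and $\zeta'$ are $O(\varepsilon^{1/4})$ and $\psi$ is bounded. On $[1,\pi]$, $f$ is constant and $\mathcal L(f)=n-1$. Thus $\mathcal L(f)\ge n-1-C\varepsilon^{1/4}$ everywhere, and \eqref{barta} gives the spectral bound.

That bound persists when $\gamma$ increases, and the volume is at least $\vol(\Sp^n)-O(\varepsilon^n)$. This proves the last assertion.
\end{proof}

\end{document}
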